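\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mrm}{\mathrm}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\vphi}{\varphi}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\Bc}{B^+_{\mrm{cris}}}
\newcommand{\BdR}{B^+_{\mrm{dR}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of Galois equivariance for homomorphisms between
torsion potentially crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field with perfect residue field, and let $G_s$ and
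$G_\infty$ be the absolute Galois groups of the $s$-th layer and of the union
of a Kummer tower over $K$. We give a short proof of Ozeki's theorems on the
$G_s$-equivariance of $G_\infty$-equivariant homomorphisms between torsion
(potentially) crystalline representations. The proof rests on a valuation
estimate for vectors fixed by wild inertia, and it works for every prime $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$ and integers $r,s\ge 0$. Let $K$ be a field of characteristic
$0$, complete for a discrete valuation, whose residue field $k$ is perfect of
characteristic $p$. Write $e$ for its absolute ramification index. Choose a
uniformizer $\pi=\pi_0$ and elements $\pi_n\in\overline K$ with
$\pi_{n+1}^p=\pi_n$. The fields $K$, $K_{(s)}=K(\pi_s)$ and
$K_\infty=\bigcup_n K_{(n)}$ have absolute Galois groups
$$
G_K=G_0\supset G_s\supset G_\infty .
$$
The Kisin module of a representation records only the action of $G_\infty$.
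This leads to the following form of a question studied by Ozeki \cite{Oz2}.

\begin{question}
For which representations must a homomorphism that commutes with $G_\infty$
also commute with $G_s$?
\end{question}

\noindent
Kisin \cite{Kis} showed that crystalline $\Q_p$-representations have this
property with $s=0$, as Breuil had conjectured. The main theorem of \cite{Oz2}
concerns torsion representations. Following that paper, we say that a torsion
$\Z_p$-representation $T$ of $G_K$ belongs to
$\mrm{Rep}^{r,\mrm{ht},\mrm{pcris}(s)}_{\mrm{tor}}(G_K)$ if there are free
$\Z_p$-representations $L_0$ and $L$ of $G_K$ of height $\le r$
(see Subsection \ref{kisin}) with two properties:
\begin{itemize}
\item their restrictions to $G_s$ are lattices $L_0|_{G_s}\subset L|_{G_s}$ in a
crystalline $\Q_p$-representation of $G_s$ with Hodge--Tate weights in $[0,r]$;
\item the quotient of these lattices is isomorphic to $T|_{G_s}$.
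\end{itemize}

\begin{theorem}[{\cite[Theorem 1.2]{Oz2} for odd $p$}]
\label{Main1}
Assume $e(r-1)<p-1$. Every $G_\infty$-equivariant homomorphism between two
objects of $\mrm{Rep}^{r,\mrm{ht},\mrm{pcris}(s)}_{\mrm{tor}}(G_K)$ is
$G_s$-equivariant.
\end{theorem}

\noindent
The bound involves $e$, and not the ramification index $ep^s$ of $K_{(s)}$.
For $s=0$ the height condition is automatic, and we get the category
$\mrm{Rep}^{r,\mrm{cris}}_{\mrm{tor}}(G_K)$ of torsion crystalline
representations with Hodge--Tate weights in $[0,r]$.

\begin{corollary}[{\cite[Corollary 1.3]{Oz2}}]
\label{FF}
If $e(r-1)<p-1$, restriction to $G_\infty$ is fully faithful on
$\mrm{Rep}^{r,\mrm{cris}}_{\mrm{tor}}(G_K)$.
\end{corollary}

\noindent
Several cases of the corollary are older. Breuil treated $e=1$, $r<p-1$ in
\cite{Br1}, and $p>2$, $r\le 1$ in \cite{Br2}. The case $p=2$ follows from
\cite{Kim}, \cite{La} and \cite{Li2}. Abrashkin \cite{Ab} treated finite
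unramified extensions of $\Q_p$ for $p>2$ and $r<p$, and Ozeki \cite{Oz1}
treated $er<p-1$. The proof of Theorem \ref{Main1} in \cite{Oz2} introduces
variants of Liu's $(\vphi,\hat G)$-modules \cite{Li1}, both free and torsion,
and studies their base changes and subquotients. It concludes by a d\'evissage
based on the maximal Kisin modules of Caruso and Liu and on the classification
of the simple ones \cite{CL1}.

The closest recent work is that of Pham and Yin \cite{PY}, on crystalline
representations of a finite extension of $\Q_p$ with values in a reductive
group. Under a bound on the labelled Hodge--Tate weights, they prove that
$G_\infty$-stable lattices are $G_K$-stable, and they pass to torsion
representations by a fibre product. This reverses the order of deduction in
\cite{Br2} and \cite{Oz2}. As they explain in \cite[\S1.1.2]{PY}, their lattice
theorem uses a new classification of crystalline lattices by Kisin modules with
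a connection, which includes an integrality theorem for the monodromy operator.
We do not recover their results on labelled weights or reductive groups.

We also begin with lattices, but we need no classification of crystalline
lattices, no monodromy operator and no category of torsion modules. Let
$\Lambda$ be a $G_\infty$-stable lattice and $N$ its largest $G_s$-stable
sublattice. If $N\ne\Lambda$, the wild inertia subgroup of $G_\infty$ fixes an
element of order $p$ in $\Lambda/N$, because it is a pro-$p$ group. The main
observation is that the mod $p$ periods of this element are power series in a
root of $\upi=(\pi_n)_n$ of order prime to $p$. The wild inertia subgroup of
$G_s$ moves such a series very little, and this forces it to fix the element.
We can then enlarge $N$, which is a contradiction.

The outside results we use are the theory of the field of norms, Fontaine's
formula \eqref{fontaine}, and Kisin's basic results on free Kisin modules
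(Theorem \ref{input}). None of them involves a bound on $e$ or $r$.
The same argument gives the second main result of \cite{Oz2}. In its statement,
$\log_p x=-\infty$ for $x\le 0$.

\begin{theorem}[{\cite[Theorem 1.4]{Oz2} for odd $p$}]
\label{Main2}
Let $n\ge 1$ and assume $s>n-1+\log_p(r-(p-1)/e)$. Every $G_\infty$-equivariant
homomorphism between two objects of $\mrm{Rep}^{r,\mrm{cris}}_{\mrm{tor}}(G_K)$
killed by $p^n$ is $G_s$-equivariant.
\end{theorem}

The paper is arranged as follows. Section 2 states the quoted results and proves
three elementary lemmas. Section 3 proves a congruence for periods and a
criterion for a lattice to be $G_s$-stable. Section 4 deduces the two theorems.

\medskip
\noindent
{\bf Notation and convention:}
The prime $p=2$ is allowed everywhere. Representations are continuous and
finitely generated over $\Z_p$ or $\Q_p$. Lattices are $\Z_p$-lattices of full
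rank, and vectors are rows. The cyclotomic character has Hodge--Tate weight $1$.

\section{Preliminaries}

This section collects what we need about period rings, wild inertia and free
Kisin modules.

\subsection{Basic notations}

Put $K_0=W(k)[1/p]$, and let $E$ be the Eisenstein polynomial of $\pi$ over
$K_0$. Let $R=\varprojlim \mathcal O_{\overline K}/p$, the limit being taken
along Frobenius. It contains $\overline k$, the element $\upi=(\pi_n)_n$ and
the multiplicative group $\Z_p(1)$, of which we fix a generator
$\underline\varepsilon$. Normalize the valuation $v$ of $R$ by $v(\upi)=1/e$.
Then $v(\eta-1)\ge p/(p-1)$ for $\eta\in\Z_p(1)$, with equality for
$\eta=\underline\varepsilon$. In $W(R)$ put
$$
u=[\upi],\qquad u_s=[\upi^{1/p^s}],\qquad \mft=[\underline\varepsilon^{1/p}]-1 .
$$
Any $g\in G_s$ fixes $\pi_s$, so there is $\eta\in\Z_p(1)$ with
\begin{equation}
\label{kummer}
g(u_s)=[\eta]u_s,\qquad g(\upi)=\eta^{p^s}\upi .
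\end{equation}
For $y\in W(R)^d$, let $v(y)$ be the least valuation of a coordinate of
$y \bmod p$. This function is ultrametric and $G_K$-invariant, and it is
infinite exactly on $pW(R)^d$. Note that
\begin{equation}
\label{value}
v(u\mft^i)=\frac1e+\frac{i}{p-1}.
\end{equation}

The kernel of Fontaine's map $\theta$ on $W(R)$ is generated by $E(u)$. Let
$A_{\mrm{cris}}$ and $S\subset A_{\mrm{cris}}$ be the $p$-adic completions of
the rings obtained by adjoining all $E(u)^m/m!$ to $W(R)$ and to $W(k)[u]$,
respectively. We give $\Bc=A_{\mrm{cris}}[1/p]$ and $S[1/p]$ their $p$-adic
topologies. Then $K_0[u]$ is dense in $S[1/p]$. The Frobenius $\vphi$, the
elements of $G_K$, and the maps $\Bc\to\BdR/\mrm{Fil}^i\BdR$ are continuous.
By \cite[Proposition 5.1.3]{Fo}, applied to $\vphi(a)$, we have
\begin{equation}
\label{fontaine}
\{a\in W(R)\mid \vphi^j(a)\in\mrm{Fil}^i\BdR\ \text{for all}\ j\ge 1\}
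=\mft^iW(R).
\end{equation}
Theorem \ref{Main1} needs only $i=1$, where the condition reads
$\theta(\vphi^j(a))=0$ for all $j\ge1$.

The next lemma is a form of \cite[Lemma 3.2.2]{Li2}.

\begin{lemma}
\label{rho}
The ring $W(R)/u$ is $p$-torsion free, and $p$-adically separated and complete.
Reduction modulo $u$ extends to a continuous ring homomorphism
$\rho\colon\Bc\to (W(R)/u)[1/p]$.
\end{lemma}

\begin{proof}
The ideal $uW(R)$ consists of the sums $\sum p^m[a_m]$ with all $a_m\in\upi R$,
which gives the first assertion. Modulo $u$, the element $E(u)^m/m!$ becomes
$E(0)^m/m!\in W(k)$, which gives the second.
\end{proof}

\subsection{Wild inertia subgroups}

Let $F=k(\!(\upi)\!)$, and let $F^{\mrm{sep}}$ be its separable closure in the
fraction field of $R$. By the theory of the field of norms (\cite{Wi}; see also
\cite{Br1}), the action of $G_\infty$ on $R$ identifies $G_\infty$ with
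$\mrm{Gal}(F^{\mrm{sep}}/F)$. Let $P_\infty$ be the wild inertia subgroup of
this Galois group, and $P_s$ that of $G_s$. They are normal pro-$p$ subgroups
of $G_\infty$ and $G_s$, respectively. Since $K_\infty/K_{(s)}$ is totally
wildly ramified,
\begin{equation}
\label{generate}
G_s=G_\infty P_s .
\end{equation}

\begin{lemma}
\label{tame}
If $a\in R\cap F^{\mrm{sep}}$ is fixed by $P_\infty$, then
$v(g(a)-a)>p^{s+1}/(p-1)$ for every $g\in P_s$.
\end{lemma}

\begin{proof}
The extension $F(a)/F$ is tame. Hence $a\in\overline k[\![z]\!]$, where
$z^m=\upi$ and $p\nmid m$. Put $\zeta=g(z)/z$, so that $\zeta^m=\eta^{p^s}$ by
\eqref{kummer}. The group $P_s$ acts trivially on $\overline k$, so the residue
class of $\zeta$ defines a homomorphism $P_s\to\mu_m(\overline k)$. This
homomorphism is trivial because $P_s$ is pro-$p$. Thus
$1+\zeta+\dots+\zeta^{m-1}$ is a unit, and
$$
v(g(z)-z)>v(\zeta-1)=v(\zeta^m-1)=p^sv(\eta-1)\ge \frac{p^{s+1}}{p-1}.
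$$
Finally, $g(z)-z$ divides $g(a)-a$ in $R$.
\end{proof}

\subsection{Kisin modules}
\label{kisin}

Put $\mfS=W(k)[\![u]\!]\subset W(R)$. A {\it Kisin module of height $\le r$} is
a finite free $\mfS$-module $\mfM$ with a $\vphi$-semilinear endomorphism whose
matrix $A\in M_d(\mfS)$, in some basis, satisfies $AB=E(u)^rI_d$ for some
$B\in M_d(\mfS)$. Evaluation on that basis gives an isomorphism of
$G_\infty$-modules
$$
T_\mfS(\mfM):=\mrm{Hom}_{\mfS,\vphi}(\mfM,W(R))
\simeq\{y\in W(R)^d\mid\vphi(y)=yA\}.
$$
A free $\Z_p$-representation $N$ of $G_\infty$, $G_s$ or $G_K$ is {\it of height
$\le r$} if, for some such $A$, there is a $G_\infty$-equivariant isomorphism
$$
\omega\colon N\overset{\sim}{\longrightarrow}\{y\in W(R)^d\mid\vphi(y)=yA\}.
$$
We call $\omega$ a {\it period map} of $N$, and extend it $\Q_p$-linearly to
$N[1/p]$. A $\Q_p$-representation is of height $\le r$ if one of its
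$G_\infty$-stable lattices is. These notions always refer to $\mfS$, even for
representations of $G_s$.

\begin{theorem}[Kisin]
\label{input}
$(1)$ The functor $T_\mfS$ is fully faithful and preserves ranks.

\noindent
$(2)$ In a $\Q_p$-representation of height $\le r$, every $G_\infty$-stable
lattice is of height $\le r$.

\noindent
$(3)$ A crystalline representation $V$ of $G_K$ with Hodge--Tate weights in
$[0,r]$ is of height $\le r$. If $\omega$ is a period map of a $G_\infty$-stable
lattice in $V$, there are a $G_K$-equivariant linear map
$\beta\colon V\to(\Bc)^d$ and a matrix $X\in M_d(S[1/p])$ such that
\begin{equation}
\label{comparison}
\vphi(\omega(x))=\beta(x)X\qquad(x\in V).
\end{equation}
\end{theorem}

\noindent
Part (1) is \cite[Corollary 2.1.4 and Proposition 2.1.12]{Kis}. Part (2) is
\cite[Lemma 2.1.15]{Kis} and its proof; see also \cite[\S2.1]{Li1}. Part (3) is
the usual rational comparison
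$$
S[1/p]\otimes_{\vphi,\mfS}\mfM=S[1/p]\otimes_{K_0}\mrm{Hom}_{G_K}(V,\Bc)
\quad\text{inside}\quad\mrm{Hom}_{\Q_p}(V,\Bc),
$$
written in bases. It comes from \cite[Lemma 1.2.6 and Proposition 2.1.5]{Kis};
for this formulation see \cite[\S2.3 and the proof of Lemma 3.1.1]{Li3}. The
choice of lattice in (3) is immaterial, since by (1) any two period maps on $V$
differ by a matrix in $GL_d(\mfS[1/p])$.

The following facts are standard in work on ramification bounds
(cf.\ \cite{CL2}).

\begin{lemma}
\label{periods}
Let $N$ be of height $\le r$ with period map $\omega$, and let $x\in N$.

\noindent
$(1)$ The coordinates of $\omega(x)\bmod p$ lie in $F^{\mrm{sep}}$.

\noindent
$(2)$ If $v(\omega(x))>r/(p-1)$, then $x\in pN$.
\end{lemma}

\begin{proof}
(1) Modulo $p$, the system $\vphi(y)=yA$ reads $y_i^p=\sum_j y_jA_{ji}$. Its
Jacobian matrix is invertible over $F$, because $AB\equiv\upi^{er}I_d$. Hence it
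defines a finite \'etale $F$-scheme.

(2) Put $y=\omega(x)$. From $E(u)^ry=\vphi(y)B$ we get $r+v(y)\ge pv(y)$. The
hypothesis therefore forces $v(y)=\infty$. Then $y/p$ lies in $W(R)^d$ and
solves the same system, so it lies in $\omega(N)$.
\end{proof}

\section{Galois actions on lattices}

Let $V$ be a $\Q_p$-representation of $G_s$ of height $\le r$. For a period map
$\omega$ of a lattice in $V$ and for $g\in G_s$, put
$$
{}^g\omega(x)=g(\omega(g^{-1}x))\qquad(x\in V).
$$
The difference ${}^g\omega-\omega$ measures the failure of $\omega$ to commute
with $g$. We first show that it is small when $V$ is crystalline. We then show
that its smallness forces lattices to be $G_s$-stable.

\subsection{A congruence for crystalline representations}

The next proposition is a weak form of a result of Gee, Liu and Savitt for $s=0$
(\cite[Proposition 5.9]{GLS}; see \cite[\S2.1]{Ba} for a treatment including
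$p=2$), and of \cite[Theorem 3.4]{Oz2} for general $s$. The weak form has a
direct proof.

\begin{proposition}
\label{congruence}
Suppose that $V$ is also crystalline with Hodge--Tate weights in $[0,r]$. Let
$\omega$ be a period map of a $G_\infty$-stable lattice $N\subset V$. For
$g\in G_s$ and $x\in N\cap gN$, we have
$$
{}^g\omega(x)-\omega(x)\in u\mft W(R)^d .
$$
\end{proposition}

\begin{proof}
Call this difference $\delta$; it lies in $W(R)^d$. Replacing $(K,\pi)$ by
$(K_{(s)},\pi_s)$ enlarges $\mfS$ to $W(k)[\![u_s]\!]$, but changes neither
$G_\infty$ nor the element $E(u)=E(u_s^{p^s})$. So $\omega$ is also a period map
relative to $K_{(s)}$, with the same matrix $A$. Theorem \ref{input} (3) over
$K_{(s)}$ now gives \eqref{comparison} with $\beta$ equivariant for $G_s$ and
with the entries of $X$ in the closure of $K_0[u_s]$ in $\Bc$. Therefore
$$
\vphi(\delta)=\beta(x)\,(g(X)-X).
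$$
Let $\lambda$ be one of the continuous ring homomorphisms $\rho\circ\vphi^s$ and
$\theta\circ\vphi^j$ $(j\ge0)$ on $\Bc$. The first kills $u_s$, and the others
send $[\eta]$ to $1$ for all $\eta\in\Z_p(1)$. By \eqref{kummer},
$\lambda(g(u_s))=\lambda(u_s)$ in each case, and so $\lambda(g(X))=\lambda(X)$.
This proves
\begin{equation}
\label{vanishing}
\rho(\vphi^{s+1}(\delta))=0,\qquad \theta(\vphi^j(\delta))=0\quad(j\ge1).
\end{equation}

Modulo $u$, both $A$ and $g(A)$ reduce to the constant term $A_0$ of $A$. This
matrix is invertible over $K_0$, since $E(0)\ne0$. Thus
$\vphi(\delta)\equiv\delta A_0\pmod u$, and by iteration
$$
\vphi^{s+1}(\delta)\equiv\delta A_0\vphi(A_0)\cdots\vphi^s(A_0)\pmod u .
$$
The first equation of \eqref{vanishing} now gives $\rho(\delta)=0$. By Lemma
\ref{rho}, $\delta=u\delta'$ with $\delta'\in W(R)^d$. As
$\theta(\vphi^j(u))=\pi^{p^j}\neq0$, the other equations of \eqref{vanishing}
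hold for $\delta'$ too. Hence $\delta'\in\mft W(R)^d$ by \eqref{fontaine}.
\end{proof}

\subsection{A criterion for $G_s$-stability}

The next argument takes the place of the maximal models and the d\'evissage of
\cite{Oz2}. Reduction to tame representations by means of \eqref{generate} also
occurs there, but here we never have to describe those representations.

\begin{proposition}
\label{criterion}
Assume $r\le p^{s+1}$. Let $\Lambda\subset V$ be a $G_\infty$-stable lattice.
Let $N=\bigcap_{g\in G_s}g\Lambda$ be its largest $G_s$-stable sublattice, and
$\omega$ a period map of $N$. Suppose that
\begin{equation}
\label{small}
v({}^g\omega(x)-\omega(x))>\frac r{p-1}
\qquad\text{for all }g\in G_s\text{ and }x\in N\cap p\Lambda .
\end{equation}
Then $\Lambda$ is $G_s$-stable.
\end{proposition}

\noindent
Here $N$ is a lattice because $G_s$ is compact, and $\omega$ exists by Theorem
\ref{input} (2).

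\begin{proof}
Suppose $N\ne\Lambda$, and put
$$
U=\{w\in\Lambda/N\mid pw=0\ \text{and $w$ is fixed by $P_\infty$}\}
\ \subset\ p^{-1}N/N .
$$
Since $P_\infty$ is pro-$p$, we have $U\neq0$. Since $P_\infty$ is normal in
$G_\infty$, the subgroup $U$ is $G_\infty$-stable.

We claim that $P_s$, acting on $p^{-1}N/N$, fixes each $w\in U$. Represent $w$
by $x/p$ with $x\in N\cap p\Lambda$. Then $P_\infty$ fixes $x\bmod pN$, and
hence fixes $\omega(x)\bmod p$. For $g\in P_s$, consider the identity
$$
g\bigl(\omega(g^{-1}x-x)\bigr)
=\bigl({}^g\omega(x)-\omega(x)\bigr)+\bigl(\omega(x)-g(\omega(x))\bigr).
$$
The first term on the right has valuation $>r/(p-1)$ by \eqref{small}. The
second has valuation $>p^{s+1}/(p-1)\ge r/(p-1)$ by Lemmas \ref{periods} (1)
and \ref{tame}. Lemma \ref{periods} (2) gives $g^{-1}x-x\in pN$, which proves
the claim.

By \eqref{generate}, $U$ is $G_s$-stable. Its inverse image in $p^{-1}N$ is then
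a $G_s$-stable sublattice of $\Lambda$ strictly larger than $N$, a
contradiction.
\end{proof}

\begin{corollary}
\label{lattice}
Assume $e(r-1)<p-1$. Let $V$ be a crystalline representation of $G_s$ with
Hodge--Tate weights in $[0,r]$ and of height $\le r$. Then every
$G_\infty$-stable lattice in $V$ is $G_s$-stable.
\end{corollary}

\begin{proof}
The assumption implies $r<p$. By \eqref{value}, it is equivalent to
$v(u\mft)>r/(p-1)$. So \eqref{small} follows from Proposition \ref{congruence}.
\end{proof}

\section{Torsion representations}

We now apply the results of Section 3 to the graph of a homomorphism.

\subsection{Proof of Theorem \ref{Main1}}
\label{proof1}

Let $f\colon T\to T'$ be a $G_\infty$-equivariant homomorphism as in the
theorem. There are $G_s$-equivariant surjections $L\to T$ and $L'\to T'$, where
$L$ and $L'$ are lattices of height $\le r$ in crystalline representations of
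$G_s$ with Hodge--Tate weights in $[0,r]$. Put $M=L\oplus L'$ and $V=M[1/p]$.
Let $\Lambda\subset M$ be the inverse image of the graph of $f$ under the
surjection $M\to T\oplus T'$.

Then $\Lambda$ is a $G_\infty$-stable lattice in $V$. It is $G_s$-stable by
Corollary \ref{lattice}. Hence its image, the graph of $f$, is $G_s$-stable,
which means that $f$ is $G_s$-equivariant. \qed

\medskip
Corollary \ref{FF} is the case $s=0$, in view of the first assertion of Theorem
\ref{input} (3).

\subsection{Proof of Theorem \ref{Main2}}

We verify \eqref{small} by a binomial expansion, an idea taken from
\cite[\S4.5]{Oz2}. Put $q=p^{s-n+1}$. The hypothesis of the theorem reads
\begin{equation}
\label{bound}
r<q+(p-1)/e .
\end{equation}
If $q\le1$, Corollary \ref{FF} applies. So assume $s\ge n$. Note that
$r<p^s+p-1\le p^{s+1}$.

Define $M$, $V$ and $\Lambda$ as in Subsection \ref{proof1}, now taking $L$ and
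$L'$ to be $G_K$-stable lattices in crystalline representations of $G_K$. It
again suffices to show that $\Lambda$ is $G_s$-stable. Let $N$ and $\omega$ be
as in Proposition \ref{criterion}. Since $p^n$ kills $T$ and $T'$, we have
$p^nM\subset N\subset\Lambda\subset M$.

Fix $g\in G_s$, and write $g(u)=[\eta]^{p^s}u$ as in \eqref{kummer}. The
polynomials $Y^{p^m}-\pi$ are irreducible over $K$, so $G_K$ permutes the
compatible systems of $p$-power roots of $\pi$ transitively. We may therefore
choose $g_0=1,g_1,\dots,g_{p^s}=g$ in $G_K$ with $g_l(u)=[\eta]^lu$. For
$1\le i\le p^s$, put
$$
\Delta_i=\sum_{l=0}^i(-1)^{i-l}\binom il g_l\in\Z[G_K],\qquad
\omega_i=\sum_{l=0}^i(-1)^{i-l}\binom il\,{}^{g_l}\omega .
$$
We claim that
\begin{equation}
\label{higher}
\omega_i(p^nM)\subset u\mft^iW(R)^d .
\end{equation}
Let $x\in p^nM$. The coefficients of $\Delta_i$ sum to zero, so Proposition
\ref{congruence} for the group $G_K$ shows that $\omega_i(x)=u\delta'$ with
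$\delta'\in W(R)^d$. By \eqref{comparison},
$\vphi(\omega_i(x))=\beta(x)\Delta_i(X)$. Moreover
$\Delta_i(u^m)=([\eta]^m-1)^iu^m$ for all $m\ge0$. By continuity, the entries of
$\vphi^j(\Delta_i(X))$ lie in $\mrm{Fil}^i\BdR$ for all $j\ge0$. Since $u$ is a
unit of $\BdR$, the entries of $\vphi^j(\delta')$ lie in $\mrm{Fil}^i\BdR$ for
all $j\ge1$. Now \eqref{fontaine} gives \eqref{higher}.

Finally, let $x\in N\cap p\Lambda\subset pM$. Newton's formula for finite
differences gives
$$
{}^g\omega(x)-\omega(x)=\sum_{i=1}^{p^s}\binom{p^s}{i}\omega_i(x),
$$
and $\omega_i(x)\in p^{1-n}u\mft^iW(R)^d$ by \eqref{higher}. For $i<q$, the
binomial coefficient has $p$-adic valuation $s-v_p(i)\ge n$, so the $i$-th term
lies in $pW(R)^d$. The left side lies in $W(R)^d$, because $N$ is $G_s$-stable.
Hence the sum of the terms with $i\ge q$ lies in
$W(R)^d\cap u\mft^qW(R)[1/p]^d$. This intersection is $u\mft^qW(R)^d$, since
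$u\mft^q$ has nonzero image in the domain $R$. By \eqref{value} and
\eqref{bound},
$$
v({}^g\omega(x)-\omega(x))\ge\frac1e+\frac q{p-1}>\frac r{p-1}.
$$
Proposition \ref{criterion} now shows that $\Lambda$ is $G_s$-stable. \qed

\end{document}
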